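# Bijective arithmetic codings of hyperbolic automorphisms of the $n$-torus, and the number of digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a hyperbolic automorphism of $\mathbb T^n$ with entropy $\log\lambda$. We prove that if $T$ has a bijective arithmetic coding, then it has a sofic one with the digits $0,1,\dots,\lfloor4\lambda\rfloor$, whatever the dimension and the spectrum. It also has one of finite type, with digits of modulus at most $4\lambda$, whose finite sequences enumerate the homoclinic points. The sofic alphabet is minimal up to one digit, and its constant $4$ cannot be replaced by $3/2$. In particular, the digits $0,\dots,\lfloor\lambda\rfloor$, which suffice in the Pisot case, do not suffice in general. The method also answers a question of Hare and Sidorov on self-affine sets.

## 0. Introduction

An arithmetic coding expands the points of a torus along the orbit of a homoclinic point $\mathbf t$ of a hyperbolic automorphism $T$:
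$$\varphi_{\mathbf t}(\varepsilon)=\sum_{k\in\mathbb Z}\varepsilon_kT^{-k}\mathbf t .$$
Here $\varepsilon$ runs over a shift-invariant compactum of integer sequences. The idea is due to Vershik [Ver]. Write the entropy of $T$ as $\log\lambda$. Sidorov and Vershik [SidVer] treated the 2-torus, using the $\beta$-compactum with $\beta=\lambda$, whose digits are $0,\dots,\lfloor\lambda\rfloor$. They proved that a coding bijective almost everywhere exists exactly when the matrix of $T$ is conjugate to a companion matrix. They expressed this condition by a quadratic form and parametrized the codings by units.

Their theorem has been extended in two directions. For Pisot automorphisms the $\beta$-compactum still works. Schmidt [Sch1] and Sidorov [Sid] proved this under finiteness hypotheses, which Barge [Bar] removed. For general hyperbolic automorphisms, sofic covers were constructed in [KenVer] and [EinSch], and Schmidt [Sch1] obtained an almost one-to-one sofic coding for every companion matrix; see the survey [Sch2].

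The second direction loses the relation between the digits and the entropy. The covers of [EinSch] and [Sch1] bound the digits by the sum of the moduli of the coefficients of the characteristic polynomial. This sum can exceed $\lambda$ by a factor exponential in the dimension. For $(x^3-x-1)^k$ it is at least $5^{k/2}>\lambda^{2.8}$, as one sees at $x=i$. We show that the correct order of magnitude is always $\lambda$.

Let $M$ be the matrix of $T$ and $\chi$ its characteristic polynomial. The homoclinic points $\mathbf t(y)$ are indexed by the vectors $y\in\mathbb Z^n$ (Section 1). The *form associated with $T$* is
$$f_T(y)=\det(y,My,\dots,M^{n-1}y).$$
For $n=2$ it is the form of [SidVer], up to sign and a rotation of the variables. The following statement collects Corollary 2.5, Theorems 3.4–3.6 and Section 4.

**Theorem.** *Let $T$ be any hyperbolic automorphism of $\mathbb T^n$.*

I. *The following are equivalent: $T$ has a bijective arithmetic coding; $M$ is conjugate in $GL(n,\mathbb Z)$ to the companion matrix of $\chi$; the equation $f_T(y)=\pm1$ is solvable in $\mathbb Z^n$; the $M$-orbit of some vector generates $\mathbb Z^n$.*

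II. *There are an irreducible sofic compactum $\mathfrak Y$ and a mixing compactum of finite type $\mathfrak X$, depending only on $\chi$, with*
$$\mathfrak Y\subset\{0,\dots,\lfloor4\lambda\rfloor\}^{\mathbb Z},\qquad \mathfrak X\subset\{-\lfloor4\lambda\rfloor,\dots,\lfloor4\lambda\rfloor\}^{\mathbb Z},$$
*and with the following properties. If $f_T(y)\ne0$, then $\varphi_{\mathbf t(y)}$ maps each of them onto $\mathbb T^n$, is bounded-to-one, and is $|f_T(y)|$-to-one a.e. No coding with the parameter $\mathbf t(y)$ has smaller multiplicity. If $f_T(y)=\pm1$, the finite sequences of $\mathfrak X$ correspond bijectively to the homoclinic points.*

III. *Under the conditions of* I, *the unit group of $\mathbb Z[x]/(\chi)$ acts simply transitively on the homoclinic points which give bijective codings.*

IV. *An interval containing the digits of an arithmetic coding has more than $\lambda$ elements, and $\mathfrak Y$ uses at most one digit more than the shortest such interval. For some companion automorphisms of $\mathbb T^5$, with $\chi$ irreducible and $\lambda$ arbitrarily large, every such interval has more than $1.509\,\lambda$ elements.*

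The new assertions are the bounds on the digits, the finite type property together with the enumeration of homoclinic points, and item IV. Items I and III and the formula for the multiplicity follow already from [Sch1] and the algebraic arguments of [SidVer] and [Sid]; we include the short proof.

The axioms of [SidVer] also require the compactum to be lexicographically *total*. We omit this requirement, because already in dimension four it cannot always be met (Corollary 4.3).

Section 2 proves that $\lfloor4\lambda\rfloor$ digits cover the torus. It adapts the method by which Guo, Fang and Lu [GFL] solved the Komlós problem. Section 3 shows that one more digit turns a covering into a bijection, and then constructs $\mathfrak X$. Section 4 contains the lower bounds. We do not determine the best constant between $1.509$ and $4$, nor whether the additional digit is ever needed.

## 1. Basic notions and the main problem

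### 1.1. Basic notions and constructions

Let $\mathbb R^n=E^u\oplus E^s$ be the splitting into the unstable and stable subspaces of $M$, and write $p=p^u+p^s$ accordingly. Then $\lambda=|\det M|_{E^u}|$. This is an algebraic unit greater than $1$, hence irrational. Both subspaces project onto dense subgroups of $\mathbb T^n$. The map
$$y\mapsto\mathbf t(y)=y^u \bmod\mathbb Z^n$$
is an isomorphism of $\mathbb Z^n$ onto the group of points homoclinic to zero [Ver].

It is convenient to allow vectors as digits. For a bounded two-sided sequence $\eta$ in $\mathbb Z^n$, the recurrence $p_k=Mp_{k-1}-\eta_k$ has exactly one bounded solution:
$$p_k(\eta)=\sum_{j>k}M^{k-j}\eta_j^u-\sum_{j\le k}M^{k-j}\eta_j^s,\qquad |p_k(\eta)|\le\mathrm{const}\cdot\sup_j|\eta_j|. \tag{1.1}$$
Put
$$\Phi(\eta)=p_0(\eta)\bmod\mathbb Z^n=\sum_kT^{-k}\mathbf t(\eta_k).$$
The map $\Phi$ is additive and is continuous on uniformly bounded sets of sequences. It satisfies $\Phi\tau=T\Phi$, where $(\tau\eta)_k=\eta_{k+1}$. Also, $\Phi(\eta)=0$ if and only if all the $p_k(\eta)$ are integral.

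A sequence is *finite* if it has finitely many nonzero terms. Its *value* is then $\langle\eta\rangle=\sum_kM^{-k}\eta_k\in\mathbb Z^n$, and $\Phi(\eta)=\mathbf t(\langle\eta\rangle)$. A word of length $m$ is regarded as a sequence supported in $(0,m]$. For any bounded $\eta$ the recurrence gives
$$\langle\eta|_{(i,j]}\rangle=M^{-i}p_i(\eta)-M^{-j}p_j(\eta). \tag{1.2}$$
Continuity gives the following *cancellation rule*: $\Phi$ vanishes on a locally finite sum of finite sequences of value zero, provided the partial sums are uniformly bounded.

### 1.2. The main problem

**Definition.** A *compactum* is a closed shift-invariant set $\mathfrak Z$ of sequences over a finite set of integers. The pair $(\varphi_{\mathbf t},\mathfrak Z)$ is an *arithmetic coding* if $\varphi_{\mathbf t}(\mathfrak Z)=\mathbb T^n$. It is *bijective* if Lebesgue almost every point has exactly one preimage.

**Problem.** How short can the interval of digits of a bijective arithmetic coding be? Can the compactum be of finite type?

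The *companion matrix* of $\chi$ is the matrix of multiplication by $x$ on $\mathbb Z[x]/(\chi)=\mathbb Z^n$. When $M$ is this matrix, we denote by $e$ the vector corresponding to $1$ and identify an integer $d$ with the vector $de$. Thus $\varphi:=\varphi_{\mathbf t(e)}$ is the restriction of $\Phi$ to integer sequences. Put $D_q=\{0,\dots,q-1\}$.

**Definition.** The *covering number* $q(T)$ is the least $q$ such that $\varphi(D_q^{\mathbb Z})=\mathbb T^n$ for the companion matrix of $\chi$.

Adding a constant to all digits translates the image. So $D_q$ may be replaced here by any $q$ consecutive integers.

**Lemma 1.1.** *Let $M$ be a companion matrix.*

(1) *$\varphi(D_q^{\mathbb Z})=\mathbb T^n$ if and only if $F_q=\{\sum_{k\ge1}\varepsilon_kM^{-k}e^u:\varepsilon_k\in D_q\}$ has nonempty interior in $E^u$.*

(2) *In that case the $D_q$-words of length $m$ take at least $\lambda^m$ values. In particular, $q(T)>\lambda$.*

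(3) *For every $q$ there are Følner sets $W_m\subset\mathbb Z^n$ with $\#W_m=O(\lambda^{2m})$ which contain the values of all $D_q$-sequences supported in $(-m,m]$.*

*Proof.* (1) If $\varphi$ is onto, the compact set $p_0(D_q^{\mathbb Z})$ has interior points by Baire's theorem. Its projection to $E^u$ is $F_q$. Conversely, the image of $\varphi$ is closed, is $T$-invariant and contains $F_q\bmod\mathbb Z^n$. If $F_q$ has interior points, the image contains arbitrarily large balls in unstable leaves, and so is dense.

(2) The set $F_q$ is the union of the sets $\langle w\rangle^u+M^{-m}F_q$ over the words $w$ of length $m$. Compare volumes.

(3) By (1.1) and (1.2), the values lie in $M^mB^u+M^{-m}B^s$ for fixed balls $B^u\subset E^u$ and $B^s\subset E^s$. These convex sets have volume $\mathrm{const}\cdot\lambda^{2m}$, and their inradii tend to infinity. Take their lattice points for $W_m$. ∎

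## 2. Surjective codings and convex bodies

We shall iterate the operation of projecting the long chords of a convex body. Banaszczyk and Szarek [BanSz] used this operation for lattice coverings and controlled it by Gaussian measure. We control it by Dirichlet eigenvalues. The scheme of symmetrizing and then using convexity along sections is that of [GFL], and its version with the quadratic energy is taken from Akbas and Sra [AkSr].

### 2.1. Wide bodies

A *body* is a nonempty bounded open convex set symmetric about the origin. For a positive definite matrix $Q$ put $Q[\xi]=\xi^{\top}Q\xi$ and
$$\Lambda_Q(K)=\inf\Big\{\int Q[\nabla\psi]:\ \psi\in H_0^1(K),\ \|\psi\|_2=1\Big\},\qquad\Lambda_Q(\varnothing)=\infty .$$

**Definition.** Let $L>0$ and $\kappa=\pi^2/L^2$. A body $K$ is *$L$-wide* if $\Lambda_Q(K)\le\kappa\operatorname{Tr}Q$ for all positive definite $Q$.

This property is preserved by orthogonal maps and passes to larger bodies.

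For a body $K\subset\mathbb R^d\times\mathbb R$, let $\ell(x)$ be the length of the chord $\{t:(x,t)\in K\}$. Put
$$K_t=\{x:\ell(x)>2|t|\},\qquad K^*=\{(x,t):x\in K_t\}.$$
Thus $K^*$ is the Steiner symmetral of $K$. It is a body, and so is each nonempty $K_t$. We use three classical facts.

(A) For bodies $K,K'$ and $0\le\theta\le1$, one has $\Lambda_Q((1-\theta)K+\theta K')\le(1-\theta)\Lambda_Q(K)+\theta\Lambda_Q(K')$ [BrLi, Theorem 6.2].

(B) Symmetric decreasing rearrangement in $t$ takes a nonnegative $\Psi\in H^1_0(K)$ to a function $\Psi^*\in H_0^1(K^*)$. It preserves the $L^2$ norm and does not increase $L^2$ distances, $\int Q[\nabla_x\Psi]$ or $\int\Psi_t^2$; see [Kaw], [LieLo].

(C) For $g\in H^1(\mathbb R)$ and $a,c>0$,
$$\int(ag'^2+c|t|g^2)\ge\alpha\,a^{1/3}c^{2/3}\int g^2 .$$
Here $-\alpha=-1.0187\ldots$ is the first zero of the derivative of the Airy function [AbSt, Table 10.13]. Indeed, $\operatorname{Ai}(|t|-\alpha)$ is the ground state for $a=c=1$, and the general case follows by scaling.

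**Lemma 2.1.** (1) *The cube $(-L/2,L/2)^d$ is $L$-wide. If $K$ is $L$-wide, so is $K\times(-L/2,L/2)$.*

(2) *An $L$-wide body contains the open ball of radius $L/2$ about the origin.*

*Proof.* (1) The function $\cos(\pi t/L)$ shows that the interval is wide. On a product use $\psi(x)\cos(\pi t/L)$. The mixed terms of the energy vanish because $\int\psi\nabla\psi=0$.

(2) If $x\notin K$, then $K\subset\{y:|\nu\cdot y|<|x|\}$ for some unit vector $\nu$. Hence $\Lambda_Q(K)\ge\pi^2/(4|x|^2)$ for $Q=\nu\nu^\top+\epsilon I$. Letting $\epsilon\to0$ gives $|x|\ge L/2$. ∎

**Lemma 2.2.** *Let $K\subset\mathbb R^d\times\mathbb R$ be a body, and suppose that $\Lambda_Q(K_{1/2})>z>0$. Put $h=0.501$. Then there is $c>0$ such that every $\Psi\in H_0^1(K^*)$ of norm one satisfies*
$$\int Q[\nabla_x\Psi]\ge z+c\Big(\int|t|\Psi^2-h\Big).$$

*Proof.* The function $V(t)=\Lambda_Q(K_t)$ is positive, even, and infinite for large $|t|$. It is convex by (A) and the convexity of $K^*$. We claim that for some $c>0$,
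$$V(t)\ge z+c(|t|-h)\quad\text{for all }t.$$
If $V(1/2)=\infty$, take $c=z/(h-1/2)$. Otherwise $V$ is finite near $1/2$, and $V(t)\ge V(1/2)+c_0(|t|-1/2)$ for some $c_0\ge0$. If $c_0>0$, take $c=c_0$. If $c_0=0$, any sufficiently small $c>0$ will do.

Integration over the sections gives $\int Q[\nabla_x\Psi]\ge\int V(t)\Psi^2$ for $\Psi\in C_c^\infty(K^*)$. The lemma follows for these functions, and then in general by density. ∎

**Proposition 2.3.** *If $K\subset\mathbb R^d\times\mathbb R$ is $L$-wide, then $\{x:\ell(x)>L/4\}$ is an $L$-wide body in $\mathbb R^d$.*

*Proof.* By scaling assume $L=4$. Then $\kappa=\pi^2/16<0.617$, and the set in question is $K_{1/2}$. Suppose that $\Lambda_Q(K_{1/2})>\kappa\operatorname{Tr}Q$ for some $Q$; this includes the possibility that $K_{1/2}$ is empty. Take $c$ from Lemma 2.2 with $z=\kappa\operatorname{Tr}Q$. By (B) and (C), for every $a>0$,
$$\kappa(\operatorname{Tr}Q+a)\ge\Lambda_{Q\oplus a}(K)\ge\Lambda_{Q\oplus a}(K^*)\ge\kappa\operatorname{Tr}Q-ch+\alpha a^{1/3}c^{2/3}.$$
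For $a=27c/64$ this gives $\kappa\ge\frac{16}9\alpha-\frac{64}{27}h>0.62$, a contradiction. ∎

### 2.2. Self-affine sets with consecutive digits

**Theorem 2.4.** *Let $A$ be a real $d\times d$ matrix whose eigenvalues have modulus greater than $1$, and let the $A$-orbit of $v$ span $\mathbb R^d$. If $q\ge4|\det A|-1$, then*
$$F_q(A,v)=\Big\{\sum_{k\ge1}\varepsilon_kA^{-k}v:\ \varepsilon_k\in D_q\Big\}$$
*has nonempty interior.*

*Proof.* Put $\Delta=|\det A|$ and $L=q+1\ge4\Delta$. The matrix $\sum_{k\ge1}(A^{-k}v)(A^{-k}v)^\top$ is positive definite. Choose coordinates in which it equals $I$. Then
$$AA^\top=I+vv^\top,\qquad\Delta^2=1+|v|^2. \tag{2.1}$$
Hence the map $\Pi(y,t)=A^{-1}(y+tv)$ from $\mathbb R^{d+1}$ to $\mathbb R^d$ satisfies $\Pi\Pi^\top=I$. Up to an isometry, it is the orthogonal projection along the vector $(-v,1)$, whose length is $\Delta$.

For a body $K\subset\mathbb R^d$ put
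$$I_x=\{t:|t|<L/2,\ Ax-tv\in K\},\qquad K'=\{x:|I_x|>1\}. \tag{2.2}$$
The fibre $\Pi^{-1}(x)$ meets $K\times(-L/2,L/2)$ in a chord of length $\Delta|I_x|$. Since $L/4\ge\Delta$, Lemma 2.1 and Proposition 2.3 show that $K'$ is an $L$-wide body whenever $K$ is.

An open subinterval of $(-L/2,L/2)$ of length greater than $1$ contains a point of $\widetilde D=D_q-(q-1)/2$. Therefore
$$AK'\subset K+\widetilde Dv .$$
Let $K^{(0)}$ be the cube of side $L$, and put $K^{(j+1)}=(K^{(j)})'$. All these bodies contain the ball $\{|x|<L/2\}$. So for every $j$ each point of this ball lies in a set $\sum_{k=1}^jt_kA^{-k}v+A^{-j}K^{(0)}$ with $t_k\in\widetilde D$. Letting $j\to\infty$, we find that the ball lies in a translate of the compact set $F_q(A,v)$. ∎

Applying this to $M|_{E^u}$ and $e^u$ and using Lemma 1.1, we obtain the basic estimate.

**Corollary 2.5.** *For every hyperbolic $T$ one has $\lambda<q(T)\le\lfloor4\lambda\rfloor$.*

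## 3. Bijective arithmetic codings and the associated form

In 3.1–3.3 the matrix $M$ is a companion matrix. We put
$$q=q(T),\qquad D=\{0,\dots,q-1\},\qquad D'=\{0,\dots,q\}.$$

### 3.1. Case of the companion matrix: preparations

Let $S$, $S'$ and $P$ be the sets of values of the finite sequences over $D$, $D'$ and $\{0,1\}$ respectively. They are $M$-invariant, and $S'=S+P$. The next proposition shows what the additional digit gains. Its proof uses Furstenberg's correspondence principle [Fur].

**Proposition 3.1.** *The set $S'$ contains a translate of every finite set $Y\subset\mathbb Z^n$.*

*Proof.* Let $\Omega$ be the closure of the set of translates of $S$ in the compact space of subsets of $\mathbb Z^n$. Average the point masses at $S-y$ over $y\in W_m$, and let $\mu$ be a weak limit point. By Lemma 1.1, $\mu$ is translation invariant, and $E=\{\omega:0\in\omega\}$ has positive measure.

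Define unitary operators on $L^2(\mu)$ by $U_yG(\omega)=G(\omega+y)$, and put
$$G_m=\prod_{k=0}^m\frac{I+U_{M^ke}}2\ \mathbf 1_E .$$
Then $0\le G_m\le1$, $\int G_m\,d\mu=\mu(E)$, and $G_m$ vanishes outside $\{\omega:0\in\omega+P\}$. A weak limit point $G$ of the $G_m$ has the same three properties.

Let $\Gamma$ be the set of characters $\gamma$ of $\mathbb Z^n$ with $\gamma(M^ke)\to1$ as $k\to+\infty$. Outside $\Gamma$ the products $\prod_{k=0}^m\frac12(1+\gamma(M^ke))$ tend to zero. By the spectral theorem, the spectral measure of $G$ is carried by $\Gamma$. Every $y\in\mathbb Z^n$ is an integer combination of $e,\dots,M^{n-1}e$, so $\gamma(M^ky)\to1$ on $\Gamma$. Dominated convergence now gives
$$\|U_{-M^ky}G-G\|_2\to0\qquad(k\to+\infty).$$

For large $k$, therefore, $G(\omega-M^ky)>0$ for all $y\in Y$ on a set of positive measure. Hence $M^kY\subset\omega+P$ for some $\omega\in\Omega$. This condition on $\omega$ is open, so it holds for a translate of $S$. Thus $S'$ contains a translate of $M^kY$. Apply $M^{-k}$. ∎

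We shall rewrite an ordinary Markov coding in our digits. A point is *doubly transitive* if both of its half-orbits are dense. In a two-sided path $s$ of a graph, the edge $s_k$ joins the vertices occupied at times $k-1$ and $k$. If the edges are labelled by vectors, we apply $\Phi$, $p_k$ and $\langle\cdot\rangle$ to paths through their labels.

**Lemma 3.2.** *There is a primitive graph with vertices $0,\dots,r-1$, $r\ge2$, with edges labelled by vectors of $\mathbb Z^n$, and with a loop $o$ of label zero at the vertex $0$, whose space $\Sigma$ of two-sided paths has the following properties.*

(1) *$\Phi:\Sigma\to\mathbb T^n$ is onto and bounded-to-one.*

(2) *A doubly transitive point has one preimage, which is doubly transitive. A homoclinic point has one preimage, which is a finite path, that is, equals $o$ outside a finite set.*

(3) *Two paths with the same image which occupy the same vertices at times $i$ and $j$ agree on $(i,j]$.*

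*Proof.* We use the theorem of Sinai and Bowen; see [Bow1] and [Bow2, Chapter 3]. There are Markov partitions of arbitrarily small diameter. The transition graph of such a partition is primitive, and the coding map is onto and bounded-to-one. The boundary of the partition is a union of closed nowhere dense sets $\partial^s,\partial^u$ with $T\partial^s\subset\partial^s$ and $T^{-1}\partial^u\subset\partial^u$. A point whose orbit misses the boundary has one code.

We first arrange that $0$ is interior to a rectangle. Take a Markov partition $\mathcal R$ and a periodic point $z$ off its boundary. The whole orbit of $z$ is then off the boundary. The map $T$ takes the rectangles of $\mathcal R-T^iz$ across those of $\mathcal R-T^{i+1}z$ with the Markov inclusions of stable and unstable sides. These inclusions survive intersection. Hence the common refinement of the finitely many partitions $\mathcal R-T^iz$, formed by the closures of the nonempty intersections of interiors, is a Markov partition with $0$ interior to a rectangle. Give this rectangle the number $0$.

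Lift each rectangle to $\mathbb R^n$, the zeroth one to a neighbourhood of the origin. Label the edge $a\to b$ by $Mp-p'$, where $p$ and $p'$ are the lifts of a point $x$ of rectangle $a$ and of its image $Tx$ in rectangle $b$. Since the rectangles are small, this integer vector does not depend on $x$. By uniqueness in (1.1), the $p_k(s)$ are the chosen lifts of the orbit coded by $s$. So the coding map is $\Phi$, and (1) holds.

The orbits of doubly transitive and of homoclinic points miss the boundary, by the invariance of $\partial^s$ and $\partial^u$. A homoclinic orbit lies in the interior of rectangle $0$ at all but finitely many times. Every cylinder contains a doubly transitive path, which is the only preimage of its image. By compactness the cylinder then contains the full preimage of a nonempty open set. This proves (2).

In (3) the two paths have the same $p_i$ and $p_j$. By (1.2) their parts on $(i,j]$ have the same value. If these parts differed, we could exchange them at infinitely many places in a suitable path without changing its image, contrary to (1). ∎

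### 3.2. The sofic compactum

We use the standard closure properties of regular languages. We also use that such a language has finitely many syntactic classes, and that the set of lengths of its words is eventually periodic.

Over finite alphabets of vectors, the pairs of words of equal length and equal value form a regular language. Indeed, a word $\eta$ of length $m$ has value zero exactly when the recurrence $p_k=Mp_{k-1}-\eta_k$ leads from $p_0=0$ to $p_m=0$. In that case (1.1) confines the integer vectors $p_k$ to a finite set. This is the usual carry automaton; compare [Fr], [KenVer].

Call a path of finite length *closed* if it starts and ends at the vertex $0$. Let $\mathcal L$ be the set of closed paths having the same value as some $D'$-word of the same length. The language $\mathcal L$ is regular, contains $o$ and is closed under concatenation.

**Lemma 3.3.** *There are closed paths $u,u'$ such that $uzu'\in\mathcal L$ for every closed path $z$.*

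*Proof.* First fix the length $l$ of $z$. Choose $g$ so that any two vertices are joined by a path of length $g$. Let $Y$ be the finite set of differences $\langle s\rangle-\langle s'\rangle$, where $s,s'$ are finite paths agreeing outside $(-g,l+g]$. By Proposition 3.1, $y_0+Y\subset S'$ for some $y_0$. By Lemma 3.2(2), $y_0=\langle s\rangle$ for a finite path $s$.

Change $s$ inside $(-g,l+g]$ so that it occupies the vertex $0$ at times $0$ and $l$. Inserting any closed $z$ on $(0,l]$ now gives a path with the value of a finite $D'$-sequence. There are finitely many $z$, so all these paths and sequences are trivial outside one interval $(-m,m]$. Let $u$ and $u'$ be the parts of the path on $(-m,0]$ and $(l,m]$. Then $uzu'\in\mathcal L$ for all closed $z$ of length $l$.

Since there are finitely many syntactic classes, one pair $u,u'$ serves for infinitely many $l$. The closed $z$ with $uzu'\notin\mathcal L$ form a regular language. So this pair serves for all $l$ in a progression $l_0,l_0+a,l_0+2a,\dots$

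Put $b=uo^{l_0}u'o^j\in\mathcal L$, with $j$ chosen so that $|b|\equiv1\pmod a$, and let $J=l_0+a$. Given any closed $z$, choose $i\in[l_0,J)$ with $i|b|+|z|\equiv l_0\pmod a$. Then $b^iuz=uz'$, where $z'$ is closed and its length belongs to the progression. Hence
$$b^Juzu'=b^{J-i}(uz'u')\in\mathcal L .$$
The pair $b^Ju,\ u'$ is as required. ∎

**Theorem 3.4.** *There is an irreducible sofic compactum $\mathfrak Y\subset\{0,\dots,q\}^{\mathbb Z}$ on which $\varphi$ is onto, bounded-to-one and injective on finite sequences. Every doubly transitive point has exactly one preimage in $\mathfrak Y$.*

*Proof.* Take a nonperiodic path in which $u'$ ends and $u$ begins at time $0$. Let $C$ be a cylinder around it, so small that all its paths have this form and that no orbit returns to $C$ in fewer than $|u|+|u'|$ steps. The part of a path between consecutive visits to $C$ has the form $uzu'$, so it belongs to $\mathcal L$.

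Suppose that $s$ visits $C$ infinitely often in both directions. Replace each part between consecutive visits by the lexicographically least $D'$-word of the same length and value. Call the resulting sequence $\iota(s)$. By the cancellation rule, $\varphi(\iota(s))=\Phi(s)$. Let $\mathfrak Y$ be the closure of the set of all $\iota(s)$. Then $\varphi(\mathfrak Y)=\mathbb T^n$.

In a higher block presentation $C$ is a vertex. So the parts between visits form a regular language and may be concatenated freely. Their replacements also form a regular language, because equality of values and lexicographic comparison are recognized by finite automata. The compactum $\mathfrak Y$ is the closure of the set of two-sided concatenations of these words. Hence it is irreducible and sofic.

Let $\varepsilon\in\mathfrak Y$. Write $\varepsilon=\lim\iota(s^{(j)})$ with $s^{(j)}\to s$, so that $\Phi(s)=\varphi(\varepsilon)$. If this point is doubly transitive, it determines $s$, and $s$ visits $C$ infinitely often in both directions. Since $C$ is clopen, $\varepsilon=\iota(s)$. This proves uniqueness.

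In general, the carries $c_k=p_k(s)-p_k(\varepsilon)$ lie in a fixed finite subset of $\mathbb Z^n$. They vanish at the visits of $s$ to $C$, because this holds for the approximating pairs. Cut $(-m,m]$ at these visits. On each piece $\varepsilon$ is the least word of its length and value, since a subword of a least word is least. By (1.2), the restriction of $\varepsilon$ to $(-m,m]$ is therefore determined by $s$, $c_{-m}$ and $c_m$. Together with Lemma 3.2(1), this bounds the number of preimages of a point.

Finally, if $\varepsilon$ is finite, then $s$ is finite and is determined by $\varphi(\varepsilon)$, and $c_{\pm m}=0$ for large $m$. So $\varphi(\varepsilon)$ determines $\varepsilon$. ∎

### 3.3. The compactum of finite type

The digits in $\mathfrak Y$ need not determine the underlying path. We now use signed digits and record the missing information in the signs.

**Theorem 3.5.** *There is a mixing compactum of finite type $\mathfrak X\subset\{-q,\dots,q\}^{\mathbb Z}$ on which $\varphi$ is onto and bounded-to-one. Every doubly transitive point has exactly one preimage. Every homoclinic point has exactly one preimage, and this preimage is finite.*

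*Proof.* **Step 1. Corrections.** Let $B$ be the sum of $q|e|$ and the largest norm of a label. There is a finite set $Y_0\subset\mathbb Z^n$, containing $0$, with the following property. For every word $\eta$ on an interval $(i,j]$, with integer vector terms of norm at most $B$, there are a $D$-word $\beta$ on $(i,j]$ and $c,c'\in Y_0$ such that
$$\langle\eta-\beta\rangle=M^{-i}c-M^{-j}c'. \tag{3.1}$$
Indeed, extend $\eta$ by zeros, choose a sequence in $D^{\mathbb Z}$ with the same image, and apply (1.1) and (1.2) to the difference. Fix a choice of $\beta,c,c'$ which depends only on the word $\eta$ and not on its position.

Put $Y=Y_0-Y_0$. By Proposition 3.1 there are $m$ and $D'$-sequences $w^y$, $y\in Y$, supported in $(-m,m]$, such that
$$\langle w^y\rangle=\langle w^0\rangle+y. \tag{3.2}$$
Choose $N\ge4m+r+2$ so large that any two vertices are joined by a path of length $N-1$.

**Step 2. Marked paths.** A *marking* of $s\in\Sigma$ is a family of disjoint intervals $(i,i+N]$, called *blocks*, subject to three rules.

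(a) Every edge other than $o$ lies in a block, and every block contains such an edge.

(b) If the $N$ positions following a block contain an edge other than $o$, they form a block.

(c) A block which does not immediately follow another block begins with an edge other than $o$.

These rules are local, so the marked paths form a shift of finite type $\widehat\Sigma$. By (b) and (c), distinct endpoints of blocks are at least $N$ apart.

Once we know whether a position lies in a block, and in which one, the path determines all later blocks. So a path has at most $N+1$ markings. A position at distance at least $N$ from all edges other than $o$ lies in no block. Starting the forward rule at such positions, we see that finite paths and doubly transitive paths have exactly one marking. By compactness every path has a marking.

Any marked path can be made finite by changes outside a prescribed interval. On the right, cut after a block, return to the vertex $0$, and continue the marking by the forward rule. On the left, replace everything before a block by $\dots ooo$ followed by a single block which starts with an edge other than $o$ and leads to the required vertex. If there is no block to cut at on one side, the path is already eventually trivial on that side. Two finite marked paths can be joined at any sufficiently large distance. Hence $\widehat\Sigma$ is mixing.

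**Step 3. The digits.** Fix a marked path $s$. For each endpoint $i$ of a block, call $(i-m,i+m]$ a *window*. Define a $D'$-sequence $\theta$ as follows.

- On each window, $\theta$ is the translate of $w^0$.
- On a block $(i,i+N]$ with initial vertex $a$, it equals $q$ at the $2m+1+a$ positions starting with $i+m+2$. We call this run the *message* of the block.
- Elsewhere $\theta=0$.

By the choice of $N$, every window and every message has a zero of $\theta$ on each side, outside all windows.

On each block apply (3.1) to $\eta=\theta-s$. This gives a word $\beta$ and vectors $c,c'$. Outside the blocks put $\beta=\theta$. At an endpoint $i$ put $y_i=c'-c\in Y$, where $c'$ belongs to the block ending at $i$ and $c$ to the block starting at $i$. A missing block contributes zero.

Let $\theta'$ be obtained from $\theta$ by putting $w^{y_i}$ in place of $w^0$ in the window at each $i$. Set
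$$\varepsilon=\theta'-\beta .$$
Then $|\varepsilon_k|\le q$, and $\varepsilon$ is a sliding block code of the marked path. Let $\mathfrak X$ be the image of this code.

We check that $\varphi(\varepsilon)=\Phi(s)$. Let $\delta_i$ be the unit sequence at $i$. By (3.1) and (3.2), each of the sequences
$$(\theta-s-\beta)|_{(i,i+N]}-c\,\delta_i+c'\delta_{i+N},\qquad(\theta'-\theta)|_{(i-m,i+m]}-y_i\delta_i$$
has value zero. Their sum over all blocks and windows is $\varepsilon-s$, since the point masses cancel. The cancellation rule applies.

**Step 4. Decoding.** Outside the windows, $\varepsilon_k>0$ exactly when $k$ belongs to a message. Indeed, inside the blocks $\theta_k\in\{0,q\}$ and $0\le\beta_k<q$, while outside the blocks $\varepsilon_k=0$. A window has length $2m$. So the messages are precisely the maximal runs of positive digits of length greater than $2m$.

Thus $\varepsilon$ determines the blocks and their initial vertices. It also determines their final vertices, because a block is followed either by a block or by $o$. Since $\Phi(s)=\varphi(\varepsilon)$, Lemma 3.2(3) recovers $s$ on every block, and $s=o$ elsewhere.

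The code is therefore injective. So $\mathfrak X$ is conjugate to $\widehat\Sigma$, and is mixing and of finite type. The remaining assertions follow from Lemma 3.2 and Step 2, since a finite path gives a finite $\varepsilon$. ∎

### 3.4. General case

Now let $M$ be any hyperbolic matrix in $GL(n,\mathbb Z)$. We keep the notation $\varphi,\mathfrak X,\mathfrak Y$ for the objects constructed from the companion matrix $M_\chi$.

**Theorem 3.6.** *Let $y\in\mathbb Z^n$.*

(1) *If $(\varphi_{\mathbf t(y)},\mathfrak Z)$ is an arithmetic coding, then $f_T(y)\ne0$ and $\varphi(\mathfrak Z)=\mathbb T^n$. Every point has at least $|f_T(y)|$ preimages under this coding.*

(2) *If $f_T(y)\ne0$, then on each of $\mathfrak X$ and $\mathfrak Y$ the map $\varphi_{\mathbf t(y)}$ is onto, bounded-to-one and $|f_T(y)|$-to-one a.e.*

(3) *Items* I *and* III *of the main theorem hold.*

*Proof.* The matrix $B_y=(y,My,\dots,M^{n-1}y)$ satisfies $B_yM_\chi=MB_y$, $B_ye=y$ and $\det B_y=f_T(y)$. It respects the stable and unstable subspaces, so
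$$\varphi_{\mathbf t(y)}=B_y\circ\varphi. \tag{3.3}$$

(1) By (3.3), $B_y$ is onto as an endomorphism of the torus. Hence it is a covering of degree $|f_T(y)|\ne0$, and the finitely many translates of $\varphi(\mathfrak Z)$ by its kernel cover the torus. So the closed invariant set $\varphi(\mathfrak Z)$ has interior points. By topological transitivity it is the whole torus. The bound now follows from (3.3).

(2) For a.e. $x$, all points of $B_y^{-1}(x)$ are doubly transitive. Apply Theorems 3.4 and 3.5.

(3) By (1) and (2), $\mathbf t(y)$ gives a bijective coding if and only if $f_T(y)=\pm1$. Since $M^{-1}\in\mathbb Z[M]$, the orbit of $y$ generates $B_y\mathbb Z^n$. So $f_T(y)=\pm1$ means that this orbit generates $\mathbb Z^n$, and then $B_y$ conjugates $M_\chi$ to $M$. Conversely, a conjugacy takes $e$ to such a vector $y$. In this situation $\mathbb Z^n$ is a free module of rank one over $\mathbb Z[x]/(\chi)$, and the units act simply transitively on its generators. ∎

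When $f_T(y)=\pm1$, the conjugacy $B_y$ also carries over the assertion of Theorem 3.5 on homoclinic points. Together with Corollary 2.5, this completes the proof of item II.

## 4. Minimal alphabets

Theorems 3.4 and 3.6 reduce the first question of Section 1.2 to the covering number, with an error of at most one digit.

**Corollary 4.1.** *An interval containing the digits of an arithmetic coding of $T$ has at least $q(T)>\lambda$ elements. If $T$ has a bijective arithmetic coding, the shortest interval carrying one has $q(T)$ or $q(T)+1$ elements.*

If $\dim E^u=1$, the set $F_q$ is an interval for $q>\lambda$, and so $q(T)=\lfloor\lambda\rfloor+1$. Reversing time gives the same result when $\dim E^s=1$. This covers all $n\le3$. In dimension four the formula fails.

**Theorem 4.2.** *Let $g\in\mathbb Z[x]$ be monic of degree $n-2\ge2$, with no roots at zero or on the unit circle. Let $\rho$ be the product of the moduli of its roots outside the unit disc. For large $N$ the polynomial*
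$$\chi_N(x)=x^n-Nxg(x)+1$$
*is irreducible and defines a hyperbolic companion automorphism $T_N$. Moreover,*
$$\lambda(T_N)=(\rho+o(1))N,\qquad q(T_N)\ge2N-O(1).$$

*Proof.* The polynomials $-\chi_N/N$ converge to $xg$ locally uniformly. This gives hyperbolicity and, by Jensen's formula, the asymptotics of $\lambda(T_N)$.

It also shows that all roots of $\chi_N$ but one stay bounded. If $\chi_N$ is reducible, it therefore has a nonconstant monic factor from a fixed finite set. Such a factor divides at most one $\chi_N$, because $xg$ and $x^n+1$ are coprime. This proves irreducibility for large $N$.

Next, a bounded integer sequence $\eta$ with $\varphi(\eta)=0$ has the form $\chi_N(\tau)z$ for a bounded integer sequence $z$. To see this, regard the integer vectors $p_k(\eta)$ as polynomials of degree less than $n$. Then
$$p_k=xp_{k-1}-\eta_k+z_k\chi_N$$
with bounded integers $z_k$. Take the coefficient of $x^j$ in the equation with index $k+j$, and sum over $0\le j\le n$. The terms involving $p$ cancel, leaving $\eta_k=(\chi_N(\tau)z)_k$.

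Let $q=q(T_N)$; we may assume $q\le2N$. After centring the digits, the point $\varphi(N\delta_0)$ has an expansion $\varepsilon$ with $\|\varepsilon\|_\infty\le q/2$. Hence
$$\varepsilon=N\big(\delta_0-\tau g(\tau)z\big)+(\tau^n+1)z \tag{4.1}$$
for a bounded integer sequence $z$. The inverse of $g(\tau)$ on $\ell^\infty$ is convolution with a summable sequence, of $\ell^1$ norm $G$, say. By (4.1),
$$N\|z\|_\infty/G\le2N+2\|z\|_\infty,$$
so $\|z\|_\infty\le4G$ for $N\ge4G$.

The integer sequence $\delta_0-\tau g(\tau)z$ is not zero. Otherwise $z$ would be summable, hence finite, and $g$ would be a unit of $\mathbb Z[x,x^{-1}]$. So (4.1) gives $q/2\ge N-8G$. ∎

**Examples.** For $g=x^2-x-1$ we obtain automorphisms of $\mathbb T^4$ with $q(T_N)>1.236\,\lambda(T_N)$ for large $N$. For $g=x^3-x-1$ we have $\rho=1.3247\ldots$, and we obtain automorphisms of $\mathbb T^5$ with
$$q(T_N)>1.509\,\lambda(T_N)$$
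for large $N$. This completes the proof of item IV.

Problem 1 of [SidVer] asks for a total compactum of nonnegative sequences on which the coding is onto and is injective on finite sequences. We need only one consequence of totality: if a digit $k\ge1$ occurs, then the compactum contains $D_k^{\mathbb Z}$.

**Corollary 4.3.** *For the companion automorphisms in these examples, with $N$ large, no homoclinic point admits such a compactum.*

*Proof.* Suppose that the digit $k\ge1$ occurs. By injectivity and (3.3), distinct finite $D_k$-sequences have distinct values. Lemma 1.1(3) gives $k^{2m}=O(\lambda^{2m})$, so $k\le\lambda$. All digits thus lie in $\{0,\dots,\lfloor\lambda\rfloor\}$. This contradicts Corollary 4.1, since $q(T_N)>\lambda+1$. ∎

## Appendix. A related question on self-affine sets

Hare and Sidorov [HarSid] proved that the two-digit set $F_2(A,v)\subset\mathbb R^d$ has nonempty interior when $|\det A|\le2^{1/d}$. In their Remark 1.2 they asked whether the bound can be made independent of $d$. (They work with the contraction $A^{-1}$.) Theorem 2.4 gives such a bound for three digits. For two digits we use a flatter test function and, as in [GFL] and [AkSr], estimate its mean height after symmetrization.

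**Theorem A.1.** *Let $A$ and $v$ be as in Theorem 2.4, in any dimension. If $|\det A|\le1.002$, then $F_2(A,v)$ has nonempty interior.*

*Proof.* We use the coordinates (2.1), the map $\Pi$, and the operation $K\mapsto K'$ of (2.2) with $L=3$. The function
$$g(t)=\sqrt{3/7}\,\min(1,3-2|t|),\qquad|t|\le3/2,$$
satisfies
$$\int g^2=1,\qquad\int g'^2=\frac{12}7,\qquad\int|t|g^2=\frac{33}{56},\qquad\int t^2g^2=\frac{131}{280}<\frac12 .$$
Put $\kappa=12/7$, and call a body *wide* if it is $\pi/\sqrt\kappa$-wide. It suffices to show that $K'$ is wide whenever $K$ is. The last paragraph of the proof of Theorem 2.4 then applies, starting from any wide body and using the ball of radius $\pi/(2\sqrt\kappa)$.

Suppose that $K$ is wide and $\Lambda_Q(K')>\kappa\operatorname{Tr}Q$. Apply Lemma 2.2, with $z=\kappa\operatorname{Tr}Q$, to the body $\{(x,t):|t|<3/2,\ Ax-tv\in K\}$. Let $c$ be the resulting constant. For a nonnegative $\psi\in H_0^1(K)$ of norm one, put $\xi=\|\partial_v\psi\|_2$ and
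$$\Psi(x,t)=\Delta^{1/2}\psi(Ax-tv)g(t),\qquad\Psi_0(x,t)=\Delta^{1/2}\psi(Ax)g(t).$$
Both functions have norm one, and $\Psi_0^*=\Psi_0$. By (B),
$$\|\Psi^*-\Psi_0\|_2\le\|\Psi-\Psi_0\|_2\le\xi/\sqrt2 .$$
Since $\xi\le0.05+5\xi^2$, it follows that
$$\int|t|(\Psi^*)^2\ge\frac{33}{56}-2\|t\Psi_0\|_2\,\|\Psi^*-\Psi_0\|_2\ge\frac{33}{56}-\xi\ge h+0.038-5\xi^2. \tag{A.1}$$

Because $\Pi\Pi^\top=I$, we have $\Pi^\top x=(Ax-b(x)v,\,b(x))$ for a linear form $b$. The function $\Psi(x,t+b(x))$ has the same rearrangement as $\Psi$. Its $Q$-energy in $x$ equals the $\Pi^\top Q\Pi$-energy of $\psi(y)g(t)$. The matrix $\Pi^\top Q\Pi$ has trace $\operatorname{Tr}Q$, and its upper left block is the positive definite matrix $Q_1=(A^{-1})^\top QA^{-1}$. The mixed terms vanish as in Lemma 2.1, so (B) gives
$$\int Q[\nabla_x\Psi^*]\le\int Q_1[\nabla\psi]+\kappa(\operatorname{Tr}Q-\operatorname{Tr}Q_1). \tag{A.2}$$

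Combining Lemma 2.2 with (A.1) and (A.2), we get
$$\int(Q_1+5c\,vv^\top)[\nabla\psi]\ge\kappa\operatorname{Tr}Q_1+0.038\,c .$$
Take the infimum over $\psi$. Since $K$ is wide, $5\kappa|v|^2\ge0.038$, so $|v|^2>0.0044$. But (2.1) gives $|v|^2=\Delta^2-1<0.0041$, a contradiction. ∎

## References

[AbSt] M. Abramowitz and I. Stegun, *Handbook of Mathematical Functions*, National Bureau of Standards, 1964.

[AkSr] E. Akbas and S. Sra, *Tighter bounds on Komlós discrepancy: existence and algorithmic results*, arXiv:2609.27172.

[BanSz] W. Banaszczyk and S. J. Szarek, *Lattice coverings and Gaussian measures of $n$-dimensional convex bodies*, Discrete Comput. Geom. **17** (1997), 283–286.

[Bar] M. Barge, *The Pisot conjecture for $\beta$-substitutions*, Ergodic Theory Dynam. Systems **38** (2018), 444–472.

[Bow1] R. Bowen, *Markov partitions and minimal sets for Axiom A diffeomorphisms*, Amer. J. Math. **92** (1970), 907–918.

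[Bow2] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

[BrLi] H. J. Brascamp and E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation*, J. Funct. Anal. **22** (1976), 366–389.

[EinSch] M. Einsiedler and K. Schmidt, *Markov partitions and homoclinic points of algebraic $\mathbb Z^d$-actions*, Proc. Steklov Inst. Math. **216** (1997), 259–279.

[Fr] Ch. Frougny, *Representations of numbers and finite automata*, Math. Systems Theory **25** (1992), 37–60.

[Fur] H. Furstenberg, *Recurrence in Ergodic Theory and Combinatorial Number Theory*, Princeton Univ. Press, 1981.

[GFL] S. Guo, E. X. Fang and J. Lu, *Vector balancing via directional total variation*, arXiv:2609.11189.

[HarSid] K. G. Hare and N. Sidorov, *Multidimensional self-affine sets: non-empty interior and the set of uniqueness*, Studia Math. **229** (2015), 223–232.

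[Kaw] B. Kawohl, *Rearrangements and Convexity of Level Sets in PDE*, Lecture Notes in Math. 1150, Springer, 1985.

[KenVer] R. Kenyon and A. Vershik, *Arithmetic construction of sofic partitions of hyperbolic toral automorphisms*, Ergodic Theory Dynam. Systems **18** (1998), 357–372.

[LieLo] E. H. Lieb and M. Loss, *Analysis*, 2nd ed., Amer. Math. Soc., 2001.

[Sch1] K. Schmidt, *Algebraic coding of expansive group automorphisms and two-sided beta-shifts*, Monatsh. Math. **129** (2000), 37–61.

[Sch2] K. Schmidt, *Representations of toral automorphisms*, Topology Appl. **205** (2016), 88–116.

[Sid] N. Sidorov, *Bijective and general arithmetic codings for Pisot toral automorphisms*, J. Dynam. Control Systems **7** (2001), 447–472.

[SidVer] N. Sidorov and A. Vershik, *Bijective arithmetic codings of hyperbolic automorphisms of the 2-torus, and binary quadratic forms*, J. Dynam. Control Systems **4** (1998), 365–399.

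[Ver] A. M. Vershik, *Arithmetic isomorphism of hyperbolic toral automorphisms and sofic shifts*, Funct. Anal. Appl. **26** (1992), 170–173.
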